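\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\hdeg}{hdeg}
\DeclareMathOperator{\bdeg}{bdeg}
\DeclareMathOperator{\rank}{rank}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cR}{\mathcal R}
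\newcommand{\cM}{\mathcal M}
\newcommand{\ux}{\underline x}
\newcommand{\ol}{\overline}

\begin{document}

\title[Optimal Lech and St\"uckrad--Vogel inequalities]{Optimal constants in the Lech and St\"uckrad--Vogel inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a finitely generated module over a Noetherian local ring $(R,\fm)$. When $\widehat M$ is equidimensional, Klein, Ma, Quy, Smirnov and Yao bounded the ratios $l(M/IM)/e(I,M)$, for $\fm$-primary ideals $I$, by an unspecified constant. We show that one can take $1+\hdeg(M)-e(M)$, where $\hdeg$ is the homological degree, and that this is best possible. We also replace their lower bound by the best one that depends only on $R/\Ann(M)$. Both results hold in every characteristic. The upper bound comes from an extension of Nagata's inequality $e(R_P)\le e(R)$ to all $\fm$-primary ideals.
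\end{abstract}

\maketitle

\section{Introduction}

Lech's inequality \cite{Lech} and a conjecture of St\"uckrad and Vogel \cite{SV} both concern how far the colength of an ideal can be from its multiplicity. Let $(R,\fm)$ be a Noetherian local ring, let $M\ne0$ be a finitely generated $R$-module of dimension $d$, and put $\ol R=R/\Ann(M)$ and
\[
m(M)=\inf_{\sqrt I=\fm}\frac{l(M/IM)}{e(I,M)},\qquad
n(M)=\sup_{\sqrt I=\fm}\frac{l(M/IM)}{e(I,M)}.
\]
The multiplicity $e(I,N)$ of a module $N$ is always computed in dimension $\dim N$, and $e(N)=e(\fm,N)$. We call $M$ \emph{quasi-unmixed} if $\widehat M$ is equidimensional. This condition is necessary for $n(M)$ to be finite \cite{SV}.

\begin{theorem}[Klein--Ma--Quy--Smirnov--Yao {\cite[Theorem A]{KMQSY}}]\label{old}
One has $m(M)\ge 1/(d!\,e(\ol R))$. If $M$ is quasi-unmixed, then $n(M)<\infty$.
\end{theorem}

For $M=R$, the lower bound has since been studied extensively; see \cite{HMQS,CL} for its asymptotic form and \cite{MS} for the Lech--Mumford constant $c_{\mathrm{LM}}(R)=1/(d!\,m(R))$. Less is known about the size of $n(M)$. The constant in \cite{KMQSY} is a product of uniform Artin--Rees numbers and is not explicit. If $M$ is generalized Cohen--Macaulay, one has the classical bound $n(M)\le 1+\delta(M)/e(M)$ (see the proof of \cite[Theorem 2.7]{KMQSY}). Here
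\[
\delta(M)=\hdeg(M)-e(M),
\]
and $\hdeg$ is Vasconcelos's homological degree. Thus $\delta(M)$ is a nonnegative integer that vanishes exactly when $M$ is Cohen--Macaulay. Our main result gives optimal constants in both halves of Theorem \ref{old}, with no additional hypothesis.

\begin{thmA}[Theorem \ref{upper}, Example \ref{sharp} and Theorem \ref{lower}]
Let $R$ be a Noetherian local ring and $M\neq0$ a finitely generated $R$-module.
\begin{enumerate}
\item If $M$ is quasi-unmixed, then
\[
n(M)\le 1+\hdeg(M)-e(M).
\]
In each dimension $d\ge2$, equality occurs for all possible values of $e(M)$ and $\hdeg(M)$, even with $M=R$.
\item One has $m(M)\ge m(\ol R)$. That is, $e(I,M)\le d!\,c_{\mathrm{LM}}(\ol R)\,l(M/IM)$ for every $\fm$-primary ideal $I$.
\end{enumerate}
\end{thmA}

Part (2) is an equality for $M=\ol R$. Theorem \ref{upper} also contains a version of (1) for modules that are not quasi-unmixed, and a refinement that specializes to the classical bound above. One might hope that (1) holds for every extended degree in place of $\hdeg$. This is false, even up to a constant factor (Example \ref{bdeg}).

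The upper bound rests on the following inequality.

\begin{thmB}[Theorem \ref{key}]
Let $(R,\fm)$ be a complete local ring with algebraically closed residue field, and let $P\in\Supp(M)$ satisfy $\dim R/P+\dim M_P=\dim M$. Then, for every $\fm$-primary ideal $I$,
\[
e(I,R/P)\,e(M_P)\le e(R/P)\,e(I,M).
\]
\end{thmB}

For $I=\fm$ and $M=R$ this is Nagata's inequality $e(R_P)\le e(R)$ \cite[(40.1)]{Nag}. For general $I$, the closest estimate we know comes from combining Lech's inequality for $R/P$ with the inequality $l(R/\ol I)\le e(I,R)$ of Ma, Quy and Smirnov \cite{MQS} for quasi-unmixed $R$. It reads $e(I,R/P)\le (\dim R/P)!\,e(R/P)\,e(I,R)$, and it leads to $n(M)\le1+(d-1)!\,\delta(M)$. Theorem B removes the factorial and gains the factor $e(M_P)$.

We prove Theorem B by reduction to the diagonal. In mixed characteristic, one factor of the product is replaced by the Witt vectors of the tilt of a perfectoid ring, and length by normalized length as developed in \cite{CLMST}. Ma \cite{Ma} used a reduction to the diagonal of this kind in his proof of Serre's positivity conjecture.

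Theorem B also makes the constant in \cite[Theorem B]{KMQSY} explicit.

\begin{thmC}[Theorem \ref{koszul}]
If $M$ is quasi-unmixed, then for every system of parameters $x_1,\dots,x_d$ of $M$, every $t\ge1$ and $1\le i\le d$,
\[
\frac{l(H_i(x_1^t,\dots,x_d^t;M))}{l(M/(x_1^t,\dots,x_d^t)M)}\le\binom di\frac{\delta(M)}{t^i}.
\]
\end{thmC}

Section 2 deduces the upper bound from Theorem B and gives the examples. Theorem B is proved in Section 3, the lower bound in Section 4, and Theorem C in Section 5.

\section{The size of $n(M)$: an optimal St\"uckrad--Vogel inequality}

\begin{definition}[\cite{Vas}]
Write $\widehat R$ as a quotient of a regular local ring $T$, and put $K^j(M)=\operatorname{Ext}_T^{\dim T-j}(\widehat M,T)$, so that $\dim K^j(M)\le j$. The \emph{homological degree} with respect to an $\fm$-primary ideal $I$ is defined recursively by $\hdeg(I,0)=0$ and
\[
\hdeg(I,M)=e(I,M)+\sum_{j=0}^{d-1}\binom{d-1}{j}\hdeg(I,K^j(M)).
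\]
We write $\hdeg(M)=\hdeg(\fm,M)$.
\end{definition}

When the residue field is infinite, $\hdeg(I,-)$ is an extended degree; see \cite{Vas} and \cite[Section 2]{KMQSY}. In particular,
\begin{equation}\label{ext}
\hdeg(I,M)\ge l(H^0_\fm(M))+\hdeg(I,M_1/xM_1),\qquad M_1=M/H^0_\fm(M),
\end{equation}
for generic $x\in I\setminus\fm I$ when $d>0$. By induction on $d$, this gives $l(M/IM)\le\hdeg(I,M)$.

To treat all modules at once, we set
\[
\bar e(I,M)=\max\{e(I,\widehat R/Q)\mid Q\in\Min(\widehat M)\}.
\]
If $M$ is quasi-unmixed, then $\bar e(I,M)\le e(I,M)$ by the associativity formula.

\begin{remark}\label{base}
Write $\widehat R=V[[\underline z]]/\mathfrak r$, with $V$ a field or a Cohen ring. Extend $V$ to a field or Cohen ring $V'$ with algebraically closed residue field, and put $R'=V'[[\underline z]]/\mathfrak rV'[[\underline z]]$. Then $R\to R'$ is flat, and $\fm R'$ is the maximal ideal. Base change to $R'$ therefore preserves lengths, multiplicities and homological degrees.

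A minimal prime $Q'$ of $M\otimes_RR'$ is minimal over $QR'$ for some $Q\in\Min(\widehat M)$. By flatness, the preimages of $Q$ and $Q'$ in the two power series rings have the same height. Hence $\dim R'/Q'=\dim\widehat R/Q$, and so $e(I,R'/Q')\le e(I,\widehat R/Q)$. Thus this base change preserves quasi-unmixedness and does not increase $\bar e(I,M)$.
\end{remark}

The next theorem is proved in Section 3.

\begin{theorem}\label{key}
Suppose that $R$ is complete with algebraically closed residue field. Let $P\in\Supp(M)$ satisfy $\dim R/P+\dim M_P=d$. Then $e(I,R/P)\,e(M_P)\le e(R/P)\,e(I,M)$ for every $\fm$-primary ideal $I$.
\end{theorem}

\begin{corollary}\label{weak}
Let $R$ be any Noetherian local ring, and let $N\ne0$ be a finitely generated module with $\Supp(N)\subseteq\Supp(M)$. Then $e(I,N)\le e(N)\,\bar e(I,M)$ for every $\fm$-primary ideal $I$.
\end{corollary}

\begin{proof}
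By Remark \ref{base} and the associativity formula, we may assume that $R$ is complete with algebraically closed residue field and that $N=R/P$. Choose $Q\in\Min(M)$ with $Q\subseteq P$. Since $R/Q$ is a catenary domain, Theorem \ref{key} applies to the module $R/Q$. It gives $e(I,R/P)\le e(R/P)\,e(I,R/Q)$.
\end{proof}

\begin{theorem}\label{upper}
Let $(R,\fm)$ be a Noetherian local ring and $M\ne0$ a finitely generated $R$-module.
\begin{enumerate}
\item For every $\fm$-primary ideal $I$,
\[
l(M/IM)\le e(I,M)+\delta(M)\,\bar e(I,M).
\]
In particular, $n(M)\le1+\delta(M)$ if $M$ is quasi-unmixed.
\item Suppose that $R$ is complete with algebraically closed residue field and that $M$ is equidimensional. Let $\epsilon>0$ satisfy $e(M_P)\ge\epsilon$ for every $P\in\Supp(M)$ such that $M_P$ is not Cohen--Macaulay. Then $n(M)\le1+\delta(M)/\epsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
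By Remark \ref{base}, we may assume in both parts that $R$ is complete with algebraically closed residue field. As in \cite{KMQSY}, unwind the definition of $\hdeg$ and apply the associativity formula. This produces a finite list $\Sigma$ of primes in $\bigcup_{j<d}\Supp K^j(M)$, with repetitions allowed and independent of $I$, such that
\[
l(M/IM)\le\hdeg(I,M)=e(I,M)+\sum_{P\in\Sigma}e(I,R/P).
\]
Taking $I=\fm$ shows that $\sum_{P\in\Sigma}e(R/P)=\delta(M)$. Now (1) follows from Corollary \ref{weak}.

In (2), every $P\in\Supp(M)$ satisfies $\dim R/P+\dim M_P=d$. By local duality, $M_P$ is not Cohen--Macaulay for $P\in\Sigma$. For these primes, Theorem \ref{key} gives $e(I,R/P)\le e(R/P)\,e(I,M)/\epsilon$.
\end{proof}

Both bounds on $n(M)$ are optimal.

\begin{example}\label{sharp}
Let $k$ be a field, and fix integers $d\ge2$, $e\ge\epsilon\ge1$ and $\delta\ge0$. Put
\[
T=k[[z_0,\dots,z_d]]/(z_0^\epsilon z_2^{e-\epsilon}),\qquad P=(z_0,z_1),\qquad M=T\oplus(T/P)^{\delta}.
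\]
Then $M$ is quasi-unmixed of dimension $d$ and multiplicity $e$. We have $K^{d-1}(M)\cong(T/P)^\delta$ and $K^j(M)=0$ for $j<d-1$, so $\delta(M)=\delta$. The module $M$ is Cohen--Macaulay outside $V(P)$, and its localizations at points of $V(P)$ have multiplicity at least $\epsilon$. For $I_n=(z_0-z_2^n,z_1,z_3,\dots,z_d)$,
\[
\frac{l(M/I_nM)}{e(I_n,M)}=1+\frac{n\delta}{n\epsilon+e-\epsilon}\longrightarrow1+\frac\delta\epsilon.
\]
In particular, $\epsilon=1$ gives $n(M)=1+\delta(M)$. The same computations apply to the ring $T\ltimes(T/P)^\delta$.
\end{example}

\begin{example}\label{bdeg}
Over a regular local ring with infinite residue field, Gunston \cite{Gun} showed that the smallest extended degree with respect to $\fm$, denoted $\bdeg$, satisfies $\bdeg(M)=\bdeg(M/xM)$ for generic $x\in\fm$ whenever $M$ has positive depth. Let $R=\mathbb C[[a,b,c,y]]$ and $t\ge1$. Put
\[
T=R/(c,y^{t^2}),\qquad N=(a,b)^tT,\qquad M=R/(y)\oplus N.
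\]
Then $M$ is quasi-unmixed of dimension $3$. For $I=(a,b,c,y^{t^2})$ we have $e(I,M)=1$ and $l(M/IM)=1+t^2(t+1)$. Thus $n(M)>t^3$.

Let $x$ be generic, and put $H=H^1_\fm(N)=T/N$. Then $R/(y,x)$ is regular of dimension $2$, while $N/xN$ has dimension $1$ and multiplicity $t^2$. Since $\fm=(a,b,c,x)$,
\[
l(H^0_\fm(N/xN))=l(0:_Hx)=l(H/xH)\le\binom{t+1}2\le t^2.
\]
Hence $\bdeg(M)\le\hdeg(M/xM)\le1+2t^2$. So $n(M)/\bdeg(M)$ is unbounded over this one ring.
\end{example}

\section{Multiplicities along a prime: reduction to the diagonal}

Keep the hypotheses of Theorem \ref{key}, and put $k=R/\fm$, $D=R/P$ and $s=\dim D$. If $s=0$, the assertion is the evident inequality $e(M)\le e(I,M)$. So we assume $s\ge1$. Write $I=(f_1,\dots,f_r)$. Choose $x_1,\dots,x_s\in\fm$ generating a reduction of $\fm D$, and $g_1,\dots,g_s\in I$ generating a reduction of $ID$.

If $R$ contains a field, choose a coefficient field and map $V=k[[\pi]]$ to $R$ by $\pi\mapsto0$. Otherwise let $V=W(k)$, with its natural map to $R$, and let $\pi=p=\operatorname{char}k$. Put $A=V[[t_1,\dots,t_s]]$. We choose $\xi\in A$, and elements $\tau_1,\dots,\tau_s\in\fm$ forming a system of parameters of $D$, as follows.
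\begin{itemize}
\item If $\pi D=0$, let $\xi=\pi$, and choose the $\tau_i$ so that $D$ is generically separable over $k[[\tau_1,\dots,\tau_s]]$. In characteristic $p$ this is possible by the Cohen--Gabber theorem \cite{KS}.
\item If $\pi D\ne0$, let $\tau_1=p$ and $\xi=p-t_1$.
\end{itemize}
In both cases, the map $A\to D$ with $t_i\mapsto\tau_i$ has kernel $(\xi)$, and $D$ is finite and generically separable over $A/(\xi)$.

A \emph{length function} on an $A$-algebra $C$ assigns a number $\lambda(N)\in[0,\infty]$ to each $C$-module $N$ killed by a power of the maximal ideal of $A$. It must be additive on short exact sequences and satisfy $\lambda(0)=0$. A hypothesis that mentions $\lambda(N)$ includes the requirement that $N$ be killed by such a power.

\begin{lemma}\label{macaulay}
Let $\lambda$ be a length function on $C$, let $\fq=(y_1,\dots,y_s)\subseteq C$, and let $N$ be a $C$-module with $\lambda(N/\fq N)<\infty$. If $\lambda(N/\fq^nN)\ge(\gamma-o(1))n^s/s!$, then
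\[
\lambda(\fq^aN/\fq^{a+1}N)\ge\gamma\binom{a+s-1}{s-1}\qquad\text{for every }a\ge0.
\]
\end{lemma}

\begin{proof}
Order $\mathbb N^s$ lexicographically, and denote its standard basis by $\mathbf e_i$. For $u\in\mathbb N^s$ put
\[
N_u=\Big\{z\in N\ \Big|\ y^uz\in\fq^{|u|+1}N+\sum_{|v|=|u|,\ v>u}y^vN\Big\},\qquad \ell_u=\lambda(N/N_u).
\]
Then $\fq N\subseteq N_u\subseteq N_{u+\mathbf e_i}$. The length $L_a=\lambda(\fq^aN/\fq^{a+1}N)$ equals $\sum_{|u|=a}\ell_u$. Therefore
\[
(a+1)L_{a+1}=\sum_{|u|=a}\sum_{i=1}^s(u_i+1)\ell_{u+\mathbf e_i}\le(a+s)L_a.
\]
So the sequence $L_a/\binom{a+s-1}{s-1}$ is nonincreasing. By hypothesis, its limit is at least $\gamma$.
\end{proof}

The next proposition is the part of the argument that is common to all characteristics. When $R$ contains a field, the ring $\cR$ in its proof will be $D\mathbin{\widehat\otimes}_kR$, and $\Delta$ will be the ideal of the diagonal.

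\begin{proposition}\label{diagonal}
Let $C$ be an $A$-algebra with a length function $\lambda$. Put $B=C/\xi C$, and let $D\to B$ be a map of $A$-algebras. Let $\tilde x_i,\tilde f_i\in C$ lift the images of $x_i,f_i$ in $B$, and let $\fq\subseteq C$ be an ideal generated by $s$ elements. Suppose that there are real numbers $\alpha,\beta>0$ and integers $b\ge1$, $n_0\ge0$ such that:
\begin{enumerate}
\item $\lambda\big(C/(\pi C+(\tilde x)^n)\big)\le(\alpha+o(1))n^s/s!$;
\item $(\tilde f)^{n+n_0}\subseteq\fq^{bn}$ for all $n\ge0$;
\item $\lambda(B/\fq B)<\infty$, and $\lambda\big(C/(\xi^jC+\fq^n)\big)\ge(j\beta-o(1))n^s/s!$ for each fixed $j\ge1$;
\item $\lambda\big(B/(cB+\fq^nB)\big)=o(n^s)$ for each fixed $c\in A\setminus(\xi)$.
\end{enumerate}
Then $b^s\beta\,e(M_P)\le\alpha\,e(I,M)$.
\end{proposition}

\begin{proof}
Let $R'=R[[t_1,\dots,t_s]]$, an $A$-algebra via $t_i\mapsto t_i$, and let $M'=M\otimes_RR'$. The $A$-algebra map $R'\to D$ with $t_i\mapsto\tau_i$ has kernel $P'=PR'+(t_1-\tau_1,\dots,t_s-\tau_s)$. Using the $t_i-\tau_i$ as variables, and the equality $\dim M_P=d-s$, we get
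\begin{equation}\label{hj}
h_j:=l(M'_{P'}/P'^jM'_{P'})=\sum_{u\in\mathbb N^s,\ |u|<j}l(M_P/P^{j-|u|}M_P)\sim e(M_P)\frac{j^d}{d!}.
\end{equation}
Put $\cR=C\otimes_AR'$ and $\cM=C\otimes_AM'$. Let $\Delta$ be the kernel of the product map $\cR\to B$, and put
\[
J=I\cR+(\tilde x_i\otimes1-1\otimes x_i\mid 1\le i\le s).
\]
We estimate $\lambda(\cM/J^n\cM)$ from both sides.

For the upper estimate, refine the $I$-adic filtration of $M/I^nM$ to a composition series. This induces a filtration of $\cM/J^n\cM$. A simple factor lying between $I^{i+1}M$ and $I^iM$ contributes a quotient of $C\otimes_Ak[[t_1,\dots,t_s]]=C/\pi C$. That quotient is killed by $\fm$ and by $J^{n-i}$, hence by $(\tilde x)^{n-i}$. So $\lambda(\cM/J^n\cM)$ is defined, and (1) gives
\begin{equation}\label{above}
\begin{split}
\lambda(\cM/J^n\cM)&\le\sum_{i<n}l(I^iM/I^{i+1}M)\,\lambda\big(C/(\pi C+(\tilde x)^{n-i})\big)\\
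&\le\big(\alpha\,e(I,M)+o(1)\big)\frac{n^{d+s}}{(d+s)!}.
\end{split}
\end{equation}

For the lower estimate, put $N_j=\cM/\Delta^j\cM$.

\begin{claim}\label{claim}
For all $j\ge1$ and $a\ge0$, we have $\lambda(\fq^aN_j/\fq^{a+1}N_j)\ge\beta h_j\binom{a+s-1}{s-1}$.
\end{claim}

\begin{proof}[Proof of Claim]
The ideal $\Delta$ contains $P'\cR$. It is finitely generated, because $\Delta/P'\cR$ is the kernel of a surjection from the finite $C$-module $C\otimes_AD$ onto $C/\xi C$. Moreover, $M'/P'^jM'$ is finite over $A$ and killed by $\xi^j$. Thus $N_j$ is a finitely presented $C$-module killed by $\xi^j$. In particular, $\lambda(N_j/\fq N_j)<\infty$.

Put $U=A\setminus(\xi)$. Then $K=U^{-1}D$ is the fraction field of $D$, and
\[
E=U^{-1}(R'/P'^j)=R'_{P'}/P'^jR'_{P'}
\]
is an Artinian local ring with residue field $K$. By generic separability, there is a finite \'etale algebra $\Lambda$ over $U^{-1}(A/\xi^jA)$ with $\Lambda/\xi\Lambda=K$. Since $\Lambda$ is \'etale, the maps $\Lambda\to K$ and $\Lambda\to K\to U^{-1}B$ lift to $A$-algebra maps
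\[
\Lambda\to E,\qquad\Lambda\to C_j:=U^{-1}(C/\xi^jC).
\]
The module $G=M'\otimes_{R'}E$ has length $h_j$ over $E$, and hence over $\Lambda$. The maximal ideal of $\Lambda$ is generated by $\xi$, so $G\cong\bigoplus_\nu\Lambda/\xi^{j_\nu}\Lambda$ with $j_\nu\le j$ and $\sum_\nu j_\nu=h_j$. Consequently
\[
C_j\otimes_\Lambda G\cong U^{-1}F,\qquad\text{where }F=\bigoplus\nolimits_\nu C/\xi^{j_\nu}C.
\]

Modulo $P'$, the ring $C_j\otimes_\Lambda E$ becomes $C_j\otimes_\Lambda K=U^{-1}B$. The resulting map $\cR\to U^{-1}B$ is the product map followed by localization. So $\Delta$ maps into $P'(C_j\otimes_\Lambda E)$, whose $j$-th power is zero. Hence the natural map $\cM\to C_j\otimes_\Lambda G$ induces a surjection $U^{-1}N_j\to U^{-1}F$.

As $N_j$ is finitely presented, we can clear denominators to obtain a map $N_j\to F$ whose cokernel is killed by some $c\in U$. The module $F$ has a filtration with $h_j$ factors, each a quotient of $B$. By (3) and (4),
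\begin{align*}
\lambda(N_j/\fq^nN_j)&\ge\lambda(F/\fq^nF)-h_j\,\lambda\big(B/(cB+\fq^nB)\big)\\
&\ge(\beta h_j-o(1))\frac{n^s}{s!}.
\end{align*}
Lemma \ref{macaulay} now proves the Claim.
\end{proof}

Since $1\otimes f_i-\tilde f_i\otimes1\in\Delta$, we have $J\subseteq(\tilde f)\cR+\Delta$. By (2), for $0\le m<n$,
\[
J^{n+n_0}\subseteq(\fq^b\cR+\Delta)^n\subseteq\fq^{b(m+1)}\cR+\Delta^{n-m}.
\]
Thus the $m$-th factor of the $\fq^b$-adic filtration of $\cM/J^{n+n_0}\cM$ surjects onto $\fq^{bm}N_{n-m}/\fq^{b(m+1)}N_{n-m}$. Apply Claim \ref{claim} for $bm\le a<b(m+1)$, and then use \eqref{hj}:
\begin{align*}
\lambda(\cM/J^{n+n_0}\cM)&\ge\sum_{m<n}\beta h_{n-m}\frac{b^sm^{s-1}}{(s-1)!}\\
&=\big(b^s\beta\,e(M_P)+o(1)\big)\frac{n^{d+s}}{(d+s)!}.
\end{align*}
Comparison with \eqref{above} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key} when $R$ contains a field]
Take $C=D[[\pi]]$, with $t_i\mapsto\tau_i$, and let $\lambda$ be the usual length. Then $B=D$. Use the constant lifts of the $x_i$ and $f_i$, and put $\fq=(g_1,\dots,g_s)C$. The hypotheses of Proposition \ref{diagonal} hold with $\alpha=e(D)$, $\beta=e(I,D)$ and $b=1$, where $n_0$ is the reduction number of $ID$ with respect to $(g_1,\dots,g_s)$.
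\end{proof}

\subsection{Rings that do not contain a field}
We now need a replacement for $D[[\pi]]$. It is built from the following known result.

\begin{theorem}[\cite{CLMST}]\label{perfd}
Let $k$ be algebraically closed of characteristic $p$. Let $A_0$ be either $k[[t_1,\dots,t_s]]$, or $W(k)[[t_2,\dots,t_s]]$ with $t_1=p$. Let $A_\infty$ be the $p$-adic completion of $A_0[t_1^{1/p^\infty},\dots,t_s^{1/p^\infty}]$. Let $S\supseteq A_0$ be a finite, generically separable extension domain, and let $B$ be the perfectoid ring $(S\otimes_{A_0}A_\infty)_{\mathrm{perfd}}$.

Faltings's normalized length $\lambda_\infty$ is additive on $A_\infty$-modules killed by a power of the maximal ideal of $A_0$. For every system of parameters $\underline y$ of $S$,
\[
\lambda_\infty(B/(\underline y)B)=e((\underline y),S),\qquad\lambda_\infty(H_i(\underline y;B))=0\quad\text{for }i>0.
\]
\end{theorem}

The ring $B$ exists by \cite[Theorem 10.11]{BS}. In the numbering of the arXiv version of \cite{CLMST}, additivity is Proposition 2.2.6 and the first equality is Corollary 4.0.18. Theorem 4.0.3 and Proposition 4.0.10 there give $\lambda_\infty(\operatorname{Tor}_i^{A_0}(k,B))=0$ for $i>0$. This implies the second equality; see \cite[Proposition 2.10]{Ish}.

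In characteristic $p$ we have $B=S_{\mathrm{perf}}$. The first length is then a Hilbert--Kunz multiplicity \cite{CLMST}. The second vanishes because $H_i(\underline y;B)$ is killed by all $p$-power roots of a nonzero element of $A_0$.

\begin{proof}[Proof of Theorem \ref{key} when $R$ does not contain a field]
Fix a power $q$ of $p$ with $q\ge s+2$. We first construct a finite extension domain $S$ of $D$ containing elements $w_i,y_i$ such that
\begin{equation}\label{roots}
w_i^q=x_i,\qquad y_i^q=g_i,\qquad\fm S\subseteq(w)^{q-s},\qquad IS\subseteq(y)^{q-s}.
\end{equation}
Once the roots are adjoined, the elements of $\fm D$ are integral over $(w)^q$, and those of $ID$ are integral over $(y)^q$.

If $pD\ne0$, we enlarge $S$ using Heitmann's theorem \cite[Theorem 2.13]{Hei}, recalled in \cite[Section 5]{RS}. It states that an ideal $\mathfrak a$ with $s$ generators in a local domain of mixed characteristic satisfies $\ol{\mathfrak a^{s+n}}\subseteq\mathfrak a^nS^+$ for all $n\ge1$, where $S^+$ is the absolute integral closure.

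If $pD=0$, let $\mathfrak a\subseteq D^{1/q}$ be $(w)$ or $(y)$, and let $z\in\ol{\mathfrak a^q}$. For every large power $q'$ of $p$, we have $z^{q'}\in\mathfrak a^{(q-1)q'}\subseteq(\mathfrak a^{[q']})^{q-s}$. So in this case we can take $S=D^{1/qq'}$ for large $q'$.

Put $A_0=A/(\xi)$ and $\rho=\rank_DS$. Apply Theorem \ref{perfd} to $A_0\subseteq S$ in the first case, and to $A_0^{1/qq'}\subseteq S$ in the second. In either case we obtain a perfectoid $S$-algebra $B$, which is also an algebra over the ring $A_\infty$ attached to $A_0$.

Let $C=W(B^\flat)$. We use the equivalence between perfectoid rings and perfect prisms \cite[Theorem 3.10]{BS}. Under it, $A_\infty$ corresponds to the $(p,\xi)$-adic completion of $A[t_1^{1/p^\infty},\dots,t_s^{1/p^\infty}]$, with the ideal $(\xi)$. Hence $C$ is a $(p,\xi)$-adically complete $A$-algebra, $\xi$ is a nonzerodivisor on $C$, and $C/\xi C=B$ as $A$-algebras. (If $pD=0$, then $C$ is just $W(D_{\mathrm{perf}})$.) Define
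\[
\lambda(N)=\sum_{i\ge0}\lambda_\infty(\xi^iN/\xi^{i+1}N).
\]
By the Schreier refinement theorem, any finite filtration of $N$ whose factors are killed by $\xi$ gives the same sum. So $\lambda$ is a length function on $C$.

Choose lifts $\tilde w_i,\tilde y_i\in C$ of $w_i,y_i$, and put $\tilde x_i=\tilde w_i^{\,q}$ and $\fq=(\tilde y)$. We check the four conditions of Proposition \ref{diagonal} with
\[
\alpha=\rho\,e(D),\qquad\beta=e((y),S)=\frac{\rho\,e(I,D)}{q^s},\qquad b=q-s,\qquad n_0=0.
\]

\emph{Condition} (1). We claim that $\xi\in(p,\tilde w)$. By \eqref{roots}, $p\in(w)^2B$. Thus $p-u=\xi\eta$ for some $u\in(\tilde w)^2$ and $\eta\in C$. Let $\fn\supseteq(p,\tilde w)$ be a maximal ideal of $C$. It contains $\xi$, by completeness. The field $\kappa=C/\fn$ is a quotient of $C/pC=B^\flat$, so it is perfect, and $C\to\kappa$ lifts to $C\to W(\kappa)$. In this discrete valuation ring, $p-u$ has valuation one and $\xi$ is not a unit. Hence $\eta\notin\fn$. It follows that $\eta$ is a unit modulo $(p,\tilde w)$, which proves the claim.

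Thus $C/(p,\tilde w)$ is a quotient of $B/(w)B$. Filtering by monomials in the $\tilde w_i$ and using Theorem \ref{perfd}, we get
\[
\lambda\big(C/(pC+(\tilde x)^n)\big)\le q^s\binom{n+s-1}{s}e((w),S)=\alpha\binom{n+s-1}{s}.
\]

\emph{Condition} (2). By \eqref{roots}, the lifts $\tilde f_i$ can be chosen in $\fq^{q-s}$.

\emph{Condition} (3). We have $\lambda(B/\fq B)=\beta$. Put $F_j=C/\xi^jC$ and $\fq_n=(\tilde y_1^{\,n},\dots,\tilde y_s^{\,n})$. Take Koszul homology of the exact sequence
\[
0\to F_{j-1}\xrightarrow{\ \xi\ }F_j\to B\to0.
\]
By Theorem \ref{perfd} and induction on $j$, we get $\lambda(F_j/\fq_nF_j)=j\beta n^s$ for all $n\ge1$. Now filter $\fq^nF_j/\fq_nF_j$ by the monomials in the $\tilde y_i$ that have degree at least $n$ and all exponents less than $n$. There are $n^s-\binom{n+s-1}s$ factors, each a quotient of $F_j/\fq F_j$. Therefore
\[
\lambda(F_j/\fq^nF_j)\ge j\beta\binom{n+s-1}s.
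\]

\emph{Condition} (4). An element $c\in A\setminus(\xi)$ has nonzero image in the domain $S$. Hence
\[
\lambda\big(B/(cB+\fq^nB)\big)\le l\big(S/(cS+(y)^n)\big)\,\lambda(B/\fm_SB)=O(n^{s-1}).
\]

Proposition \ref{diagonal} now gives
\[
\Big(1-\frac sq\Big)^se(I,D)\,e(M_P)\le e(D)\,e(I,M),
\]
and the theorem follows on letting $q\to\infty$.
\end{proof}

\begin{remark}
Lech's conjecture on flat local extensions, recently proved in \cite{OAI}, extends Theorem \ref{key} to all Noetherian local rings. Take $R'$ as in Remark \ref{base}, and let $P'$ be a minimal prime of $PR'$ with $\dim R'/P'=\dim R/P$. Lech's conjecture and the associativity formula give $e(M_P)\le e((M\otimes_RR')_{P'})$. Now apply Theorem \ref{key} to each $P'$ and sum with weights $l(R'_{P'}/PR'_{P'})$. We do not use this extension.
\end{remark}

\section{The lower bound: from rings to modules}

For a complete domain with algebraically closed residue field, the inequality $m(M)\ge m(R)$ for faithful $M$ already follows from \cite[Lemma 3.1]{KMQSY}, which rests on \cite{CDHZ}. In general one must treat all components of $R$ simultaneously, and without changing the residue field. The following variant of that lemma allows this.

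\begin{lemma}\label{val}
Let $Q$ be a prime of $R$, and put $r_Q=l(M_Q/QM_Q)$. Let $v$ be a discrete valuation of the fraction field of $R/Q$ that is nonnegative on $R/Q$. Let $J$ be an ideal of $R$ with $v(J)<\infty$, and put $J'=\{a\in J\mid v(a)>v(J)\}$. Then
\[
l(JM/J'M)\ge r_Q\,l(J/J').
\]
\end{lemma}

\begin{proof}
Let $O$ be the valuation ring of $v$. The quotient of $M\otimes_RO$ by its torsion is free of rank $r_Q$, and we can choose $m_1,\dots,m_{r_Q}\in M$ mapping to a basis. Suppose that $a_i\in J$ and $\sum a_im_i\in J'M$. Then each $a_i$ maps into $J'O$, so $a_i\in J'$. Hence $(a_i)\mapsto\sum a_im_i$ embeds $(J/J')^{r_Q}$ in $JM/J'M$.
\end{proof}

\begin{theorem}\label{lower}
For every nonzero finitely generated module $M$ over a Noetherian local ring $R$, we have $m(M)\ge m(R/\Ann(M))$.
\end{theorem}

\begin{proof}
We may assume that $M$ is faithful. If $d=0$, then $m(R)=1/l(R)$, and the assertion is the inequality $l(M)\le l(R)\,l(M/\fm M)$. So let $d\ge1$, and fix an $\fm$-primary ideal $I$.

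Let $\Sigma_i$ be the set of primes $Q$ with $\dim R/Q=d$ and $r_Q\ge i$, and let $r$ be the largest index with $\Sigma_r\ne\emptyset$. Let $J_i$ be the ideal of elements whose image in $R/Q$ is integral over $I(R/Q)$ for every $Q\in\Sigma_i$. Then
\[
I\subseteq J_1\subseteq\dots\subseteq J_r\subsetneq J_{r+1}=R.
\]

Suppose that $J_i\subsetneq J\subseteq J_{i+1}$. Then $v(J)<v(I)$ for some Rees valuation $v$ of $I(R/Q)$ with $Q\in\Sigma_i$. The ideal $J'$ of Lemma \ref{val} therefore satisfies $J_i\subseteq J'\subsetneq J$ and $l(JM/J'M)\ge i\,l(J/J')$. Descending from $J_{i+1}$ to $J_i$ by such steps, we obtain
\[
l(M/IM)\ge\sum_{i=1}^rl(J_{i+1}M/J_iM)\ge\sum_{i=1}^ri\,l(J_{i+1}/J_i)=\sum_{i=1}^rl(R/J_i).
\]

On the other hand, $e(J_i,R/Q)=e(I,R/Q)$ for $Q\in\Sigma_i$, and $l(M_Q)\le r_Q\,l(R_Q)$. By the associativity formula,
\begin{align*}
\sum_{i=1}^re(J_i,R)&\ge\sum_{i=1}^r\sum_{Q\in\Sigma_i}l(R_Q)\,e(I,R/Q)\\
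&=\sum_{Q\in\Sigma_1}r_Q\,l(R_Q)\,e(I,R/Q)\ge e(I,M).
\end{align*}
Since $l(R/J_i)\ge m(R)\,e(J_i,R)$ for $1\le i\le r$, the two estimates give $l(M/IM)\ge m(R)\,e(I,M)$.
\end{proof}

\section{An application to Koszul homology}

\begin{lemma}\label{kos}
Let $R$ be complete with infinite residue field, and let $N\neq0$ be a finitely generated module. If $I=(x_1,\dots,x_r)+\Ann(N)$ is $\fm$-primary, then $l(H_i(x_1,\dots,x_r;N))\le\binom ri\hdeg(I,N)$ for all $i$.
\end{lemma}

\begin{proof}
We use induction on $\dim N$, the case $\dim N=0$ being clear. We may assume that $N$ is faithful. After an invertible linear change of the $x_j$, we may also assume that $x_1$ is generic in $I$. Then $x_1$ is a nonzerodivisor on $N_1=N/H^0_\fm(N)$, so
\[
l(H_i(x_1,\dots,x_r;N))\le\binom ri\,l(H^0_\fm(N))+l(H_i(x_2,\dots,x_r;N_1/x_1N_1)).
\]
Now apply the induction hypothesis and \eqref{ext}.
\end{proof}

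\begin{theorem}\label{koszul}
Let $M$ be a quasi-unmixed module of dimension $d$ over a Noetherian local ring, and let $\ux=x_1,\dots,x_d$ be a system of parameters of $M$. Put $\ux^{[t]}=x_1^t,\dots,x_d^t$. Then, for $t\ge1$ and $1\le i\le d$,
\[
l(H_i(\ux^{[t]};M))\le\binom di\frac{\delta(M)}{t^i}\,e((\ux^{[t]}),M)\le\binom di\frac{\delta(M)}{t^i}\,l(M/(\ux^{[t]})M).
\]
\end{theorem}

\begin{proof}
Only the first inequality needs proof. By Remark \ref{base}, we may assume that $R$ is complete with infinite residue field and that $M$ is faithful. Schenzel's inequality, in the form recorded in \cite[Remark 4.6]{KMQSY}, states that
\[
l(H_i(\ux^{[t]};M))\le\sum_{j=0}^{d-i}l\big(H_{d-i-j}(\ux^{[t]};K^j(M))\big).
\]
By Lemma \ref{kos}, the $j$-th term is at most $\binom d{i+j}\hdeg((\ux^{[t]}),K^j(M))$.

As in the proof of Theorem \ref{upper}, the function $\hdeg(-,K^j(M))$ is a finite sum of functions $e(-,R/P)$. Here $\dim R/P\le j\le d-i$. For each such $P$, Corollary \ref{weak} gives
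\[
e((\ux^{[t]}),R/P)=t^{\dim R/P}e((\ux),R/P)\le t^{d-i}\,e(R/P)\,e((\ux),M).
\]
Since $e((\ux^{[t]}),M)=t^de((\ux),M)$, it follows that
\[
\hdeg((\ux^{[t]}),K^j(M))\le t^{-i}\hdeg(K^j(M))\,e((\ux^{[t]}),M).
\]
Finally, $\binom d{i+j}\le\binom di\binom{d-i}j\le\binom di\binom{d-1}j$. Summing over $j$ gives the result.
\end{proof}

The first inequality in Theorem \ref{koszul} is an equality for every $i$ when $R$ is regular, $M=R\oplus(R/\fm)^\delta$, $(\ux)=\fm$ and $t=1$.

\end{document}
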